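\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}
\def\d{\delta}
\def\e{\varepsilon}
\def\f{\varphi}
\def\s{\sigma}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\U{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large Sharp constants for the Hilbert transform in Lorentz spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\bf Abstract:} {\small We compute the norm of the Hilbert transform on the real Lorentz space $L^{p,s}$, for every $1<p<\infty$ and every $s$ between $2$ and $p$. It equals
$$
\cot\frac{\pi}{2p^*},\qquad p^*=\max(p,p'),
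$$
the constant found by Pichorides for $s=p$. Here $L^{p,s}$ carries its standard norm if $s\le p$, and the decomposition norm if $p<s$. The same holds for the conjugate function and for each Riesz transform. The proof rests on a sharp rearrangement theorem for conjugate functions. We also show that Burkholder's constant $p^*-1$ is the best constant for martingale transforms on the same spaces.}

\section{Introduction}

\noindent
For $1\le p,s<\infty$, the Lorentz space $L^{p,s}$ consists of the functions for which
$$
\|f\|_{p,s}=\bigg(\int_0^\infty (t^{1/p}f^*(t))^s\,\frac{dt}{t}\bigg)^{1/s}
$$
is finite, $f^*$ being the non-increasing rearrangement of $f$. This functional is a norm when $s\le p$, but not when $p<s$ (see \cite{BS}). Barza, Kolyada and Soria \cite[Theorem 5.2]{BKS} proved that, for $p>1$ and a $\s$-finite nonatomic measure, the largest norm below it, the {\it decomposition norm}, is equal to the {\it dual norm}:
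\begin{equation}\label{bks}
\|f\|_{(p,s)}:=\inf_{f=f_1+\dots+f_N}\sum_k\|f_k\|_{p,s}
=\sup_{\|g\|_{p',s'}=1}\int fg\,d\mu .
\end{equation}
Thus $L^{p,s}$ has a canonical norm, which is $\|\cdot\|_{p,s}$ itself if $s\le p$. One of their motives was that the usual renorming by $f^{**}(t)=\frac1t\int_0^tf^*$ seldom leads to optimal bounds for integral operators. In this paper we obtain the optimal bound for the Hilbert transform
$$
Hf(x)=\frac1\pi\,\text{p.v.}\int_\R\frac{f(y)}{x-y}\,dy .
$$

The norm of $H$ on $L^p$ is
$$
C_p=\cot\frac{\pi}{2p^*},\qquad p^*=\max(p,p').
$$
This was proved by Gohberg and Krupnik \cite{GK} for $p=2^k$, and by Pichorides \cite{P} and, independently, Cole for all $1<p<\infty$. The Riesz transforms have the same norm \cite{IM,BW}, and the corresponding constant for martingale transforms is $p^*-1$ \cite{Bu}. The boundedness of these operators on $L^{p,s}$ is classical \cite{OW,BS}, but the proofs use interpolation or rearrangement estimates which lose constant factors. Sharp inequalities with target $L^{p,\infty}$ were found by Davis \cite{D} and Janakiraman \cite{J} and, for martingales in Lorentz spaces, by Kami\'nski and Os\c{e}kowski \cite{KO}. The norm of $H$ on $L^s(|x|^{s/p-1}dx)$ is also known, by work of Krupnik and Verbitsky (see \cite{K}). This does not settle the problem for $L^{p,s}$, where $f$ and $Hf$ are rearranged in unrelated ways. As far as we know, the norm of $H$ on $L^{p,s}$ had not been found for any $1<s<\infty$ other than $s=p$.
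\medskip

Our main result (Theorem~\ref{Main}) is that, for real-valued functions,
\begin{align}
\|Hf\|_{p,s}&\le \cot\frac{\pi}{2p}\;\|f\|_{p,s}, &&2\le s\le p<\infty,\label{i1}\\
\|Hf\|_{(p,s)}&\le \tan\frac{\pi}{2p}\;\|f\|_{(p,s)}, &&1<p\le s\le 2,\label{i2}
\end{align}
and that both constants are optimal. The same is true for the conjugate function and for the Riesz transforms in any dimension. The lower bound $2$ for $s$ in (\ref{i1}) cannot be replaced by a smaller number independent of $p$ (Remark~\ref{range}).
\medskip

The use of superharmonic functions comes from Pichorides and Cole. Since a Lorentz norm is not the integral of a fixed function of $|f|$, our superharmonic functions depend on $f^*$. They are built on a slit strip, which maximizes $\int(|\tilde f|-\l)_+^2$, for all $\l$ at once, when $f^*$ is prescribed. The closest earlier results of this kind are the rearrangement theorems of Baernstein \cite{Ba} and Ess\'en and Shea \cite{ES}, in which the extremal function is symmetric decreasing; they give upper bounds for $\|\tilde f\|_p$ when $1\le p\le2$. Our domain is a two-sided relative of those used by Boudabra and Markowsky \cite{BM}, and is analogous to Rost's barrier in the Skorokhod embedding problem. Erasing slits in a conformal model of this domain, we reduce the case $s=2$ to a quadratic inequality for decreasing functions. The other values of $s$ follow by a fractional version of the argument with Cotlar's identity \cite{C,GK}.
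\medskip

Section 2 collects the auxiliary lemmas. The rearrangement theorems are proved in Section 3 (Theorems~\ref{Extremal} and \ref{Reduction}). Section 4 treats $L^{p,2}$, and Section 5 contains the main result. In Section 6 we prove its counterpart for martingales.
\medskip

All function spaces are real. We write $w=x+iy$ for points of $\C$, and $\tilde f$ for the conjugate of a function $f$ on the circle $\T$.

\section{Auxiliary propositions}

\noindent
Let $\U$ be the class of continuous superharmonic functions $U$ on $\C$ such that $U(0)=0$, $U$ is even in $x$ and in $y$, and $U(re^{i\phi})$ is non-increasing in $\phi\in[0,\pi/2]$ for each $r>0$. A bounded function $F=g+if$ on a probability space $(R,\mu)$ will be called {\it admissible} if
$$
\int_R U(F)\,d\mu\le0\qquad\text{for all } U\in\U.
$$
Taking $U=x^2-y^2$, we see that then $\|g\|_2\le\|f\|_2$.

\begin{lem}\label{Conj}
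If $f\in C^\infty(\T)$, then $\tilde f+if$ is admissible.
\end{lem}
\begin{proof}
The function $-\tilde f+if$ extends analytically to the disc, with a value $ic$, $c\in\R$, at the origin. Hence the mean of $U(\tilde f+if)$ is at most $U(ic)$. This is the minimum of $U$ on the circle $|w|=|c|$, so it does not exceed $U(0)=0$.
\end{proof}

For $m>1$, set
$$
\Theta(w)=|w|^m\exp\big(i\min(m\phi,\pi/2)\big),\qquad \phi=\arg(|x|+i|y|).
$$

\begin{lem}\label{Power}
If $F$ is admissible, then so is $\Theta(F)$.
\end{lem}
\begin{proof}
It suffices to show that $U\circ\Theta\in\U$ for $U\in\U$, and only superharmonicity is in question. The radial function $U(i|w|)=\min_\theta U(e^{i\theta}w)$ is superharmonic, hence concave in $\log|w|$. Thus $U(i|w|^m)$ is superharmonic for $w\ne0$.

Consider a nonzero point of the closed first quadrant. If $m\phi>\pi/2$, then $U\circ\Theta=U(i|w|^m)$ near this point. If $m\phi<\pi/2$, then $U\circ\Theta=U(w^m)$ near it. If $m\phi=\pi/2$, then $U\circ\Theta\le U(w^m)$ near it, with equality at the point. In each case the local mean value inequality holds. The origin is removable, by continuity.
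\end{proof}

\begin{lem}\label{Tangent}
Let $0<m\phi_0<\pi/2$. There are nonnegative constants $A_1,A_2,B_1,B_2$, with $B_2>0$, such that for all $w$
$$
(\Re\Theta(w))^2\ge A_1|x|^{2m}-B_1|y|^{2m},\qquad
(\Im\Theta(w))^2\le A_2|x|^{2m}+B_2|y|^{2m},
$$
with equality in both when $\arg w=\phi_0$.
\end{lem}
\begin{proof}
By homogeneity and continuity we may take $x=1$, $y=\tan\phi$. Put $T=y^{2m}$. For $m\phi<\pi/2$,
$$
\frac{d\Re\Theta}{dT}=-\frac{\sin(m-1)\phi}{2\tan\phi}\Big(\frac{\cos\phi}{\sin^2\phi}\Big)^{m-1},\qquad
\frac{d(\Im\Theta)^2}{dT}=\frac{\sin m\phi}{\sin\phi}\,\frac{\cos(m-1)\phi}{\sin^{2m-2}\phi},
$$
and all four fractions are positive and decreasing in $\phi$. For $m\phi>\pi/2$ these derivatives are $0$ and $\sin^{2-2m}\phi$; the second derivative listed is continuous at $m\phi=\pi/2$. Thus $\Re\Theta$ is a nonnegative, non-increasing convex function of $T$, and so is its square, while $(\Im\Theta)^2$ is nonnegative, increasing and concave. Take the tangent lines at $T=\tan^{2m}\phi_0$.
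\end{proof}

In the rest of this section $p>2$, $\a=1/p$ and $\b=1-2/p$. The next lemma bounds a Lorentz norm by an integral of Orlicz type.

\begin{lem}\label{Orlicz}
Let $q$ be a decreasing homeomorphism of $(0,\infty)$, and define $\Psi$ by
\begin{equation}\label{psi}
\Psi(0)=\Psi'(0)=0,\qquad \Psi''(q(t))=2(p-1)t^{-\b}.
\end{equation}
Then, for every bounded function $g$ on $(R,\mu)$,
$$
\|g\|_{p,2}^2\le\int_R\Psi(|g|)\,d\mu+\b\|q\|_{p,2}^2 .
$$
\end{lem}
\begin{proof}
Let $\mu_g$ be the distribution function of $g$, let $\nu=q^{-1}$, and set
$$
\bar\mu(\l)=\frac{p-1}{\l}\int_\l^\infty\mu_g(r)\,dr=\int_1^\infty r^p\mu_g(r\l)\,(p-1)r^{-p}\,dr .
$$
By Jensen's inequality for the probability measure $(p-1)r^{-p}dr$ and Fubini's theorem,
$$
\|g\|_{p,2}^2=p\int_0^\infty\mu_g(\l)^{2/p}\l\,d\l\le p\int_0^\infty\bar\mu(\l)^{2/p}\l\,d\l .
$$
By concavity, $p\bar\mu^{2/p}\le2\nu^{-\b}\bar\mu+\b p\nu^{2/p}$. It remains to observe that
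$$
2\int_0^\infty\nu^{-\b}\bar\mu\,\l\,d\l=\int_0^\infty\Psi''(\l)\int_\l^\infty\mu_g(r)\,dr\,d\l=\int_R\Psi(|g|)\,d\mu
$$
and that $p\int_0^\infty\nu^{2/p}\l\,d\l=\|q\|^2_{p,2}$.
\end{proof}

On odd functions, $-H$ acts as the operator
$$
Bu(t)=\frac2\pi\,\text{p.v.}\int_0^\infty\frac{r\,u(r)}{r^2-t^2}\,dr,\qquad t>0 .
$$
We denote the Mellin transform by $\widehat u(\zeta)=\int_0^\infty u(t)t^{\zeta-1}dt$.

\begin{lem}\label{Odd}
Let $u\ge0$ be bounded and non-increasing, with $u(t)=O(1/t)$. Then
$$
Bu(t)\le\frac2\pi\int_t^\infty u(r)\frac{dr}{r}\quad\text{a.e.},\qquad
\widehat{Bu}(\zeta)=\cot\frac{\pi\zeta}{2}\,\widehat u(\zeta)\quad(0<\Re\zeta<1).
$$
\end{lem}
\begin{proof}
We have $B\chi_{(0,r)}(t)=\frac1\pi\log|r^2t^{-2}-1|\le\frac2\pi\log^+(r/t)$, and the Mellin transform of $B\chi_{(0,r)}$ is $r^\zeta\zeta^{-1}\cot(\pi\zeta/2)$. Now write $u=\int_0^\infty\chi_{\{u>\l\}}d\l$ and integrate.
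\end{proof}

Finally, we prove the inequality between Mellin multipliers to which the problem will be reduced. Define $\rho>1$ by $\rho^\a=\frac{2}{\pi\a}\tan\frac{\pi\a}{2}$, and for $\zeta=\a+i\tau$, $\tau\in\R$, set
\begin{equation}\label{MN}
M=\frac{2\rho^{-\zeta}}{\pi\zeta}\tan\frac{\pi\zeta}{2},\qquad
N=\frac{(p-1)\zeta}{\b+\zeta}=\frac{1+ip\tau}{1+ip'\tau}.
\end{equation}

\begin{lem}\label{Mult}
For every $\tau\in\R$, the quantity
$$
Q=\b|M|^2+(1-\b)|NM|^2+2\Re\big(NM(1-\overline M)\big)+(p-1)\rho^\b|1-M|^2
$$
satisfies $Q\le C_p^2\,|\tan(\pi\zeta/2)|^2$.
\end{lem}
\begin{proof}
We may assume that $\tau\ge0$. Put $\s=p'\tau$ and $\d=\log\rho$. As a function of $\a$, $\d$ is a power series with nonnegative coefficients and no constant term. So it is convex on $[0,1/2]$, and $\d\le4\a\log(4/\pi)\le0.97\a$. Since $e^r-1\le r/(1-r/2)$ for $0\le r<2$,
$$
\frac{p-1}{p-2}(\rho^\b-1)=(1-\a)\frac{e^{\b\d}-1}{\b}\le\frac{0.97(1-\b^2)}{4-\b}\le\frac14 .
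$$
That is, $(p-1)\rho^\b-1\le\frac54(p-2)$. Next,
$$
N-1=(p-2)\frac{i\s}{1+i\s},\qquad (1-\b)(|N|^2-1)=2\Re(N-1).
$$
Subtracting $1=|M|^2+2\Re(M(1-\overline M))+|1-M|^2$ from $Q$, we get
$$
Q-1=2\Re\big((N-1)M\big)+\big((p-1)\rho^\b-1\big)|1-M|^2 .
$$
Hence, with $E=(1-i\s)M=\frac{1-\zeta}{1-\a}M$,
\begin{equation}\label{m1}
\begin{aligned}
\frac{1+\s^2}{p-2}(Q-1)&\le-2\s\Im E+\frac54|1-E-i\s|^2\\
&=\frac65\s^2+\frac54\Big|1-E-\frac{i\s}{5}\Big|^2 .
\end{aligned}
\end{equation}

To estimate $E$, note that $E=1$ at $\zeta=\a$ and that $-\frac{d}{d\zeta}\log E=\d+J(\zeta)$, where
$$
J(\zeta)=\frac1\zeta+\frac1{1-\zeta}-\frac{\pi}{\sin\pi\zeta}
=\int_0^\infty\frac{e^{-\zeta r}+e^{-(1-\zeta)r}}{e^r+1}\,dr .
$$
Therefore $E=e^{-\e-i\theta}$, with
$$
\begin{aligned}
\e&=\int_0^\infty\frac{e^{-\a r}-e^{-(1-\a)r}}{r(e^r+1)}(1-\cos\tau r)\,dr,\\
\theta&=\d\tau+\int_0^\infty\frac{e^{-\a r}+e^{-(1-\a)r}}{r(e^r+1)}\sin\tau r\,dr .
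\end{aligned}
$$
Using $1-\cos\tau r\le\tau r$, we find
$$
0\le\e\le\tau\Big(\frac1{1+\a}-\frac1{2-\a}\Big)\le\frac{\b\s}{2}.
$$
The sine transform of a positive decreasing function is nonnegative, so $0\le\theta\le\tau(\d+J(\a))$. The function $\d+J(\a)$ is convex in $\a$. It equals $1$ at $\a=0$, and $2\log(4/\pi)+4-\pi<1.35$ at $\a=1/2$. Thus
$$
0\le\theta\le(1-\a)(1+0.7\a)\s\le(0.675+\b/2)\s .
$$
Integrating the elementary inequality $3\sin\theta\le\theta(2+\cos\theta)$, $\theta\ge0$, gives $4(1-\cos\theta)\le\theta^2+\theta\sin\theta$. Equivalently, $|1-e^{-i\theta}-i\theta/4|\le3\theta/4$. It follows that
$$
\Big|1-e^{-i\theta}-\frac{i\s}5\Big|\le\max\Big(\theta-\frac\s5,\ \frac\theta2+\frac\s5\Big)\le(0.54+\b/2)\s .
$$
With $\kappa=e^{-\e}$ we then have
$$
\begin{aligned}
\Big|1-E-\frac{i\s}5\Big|^2&=\kappa\Big|1-e^{-i\theta}-\frac{i\s}5\Big|^2+(1-\kappa)\frac{\s^2}{25}+(1-\kappa)^2\\
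&\le\big((0.54+\b/2)^2+\b^2/4\big)\s^2,
\end{aligned}
$$
and (\ref{m1}) yields
\begin{equation}\label{m2}
Q-1\le(p-2)\big(1.5645+0.675\b+0.625\b^2\big)\frac{\s^2}{1+\s^2}.
\end{equation}

On the other hand, $\sinh(\pi\tau/2)\ge\pi\tau/2$ and $\cos(\pi\a/2)\le\pi/(2p')$, so
\begin{equation}\label{m3}
C_p^2\Big|\tan\frac{\pi\zeta}2\Big|^2-1
=\frac{(C_p^2-1)\sinh^2(\pi\tau/2)}{\cos^2(\pi\a/2)+\sinh^2(\pi\tau/2)}
\ge(C_p^2-1)\frac{\s^2}{1+\s^2}.
\end{equation}
The Laurent coefficients of $\sin^{-2}$ at the origin are nonnegative. Hence the second derivative of $\cot^2(\pi/2p)$ with respect to $p$ is at least $8/\pi^2$. Its first derivative at $p=2$ is $\pi/2$. As $p-2=2\b/(1-\b)$, we obtain
$$
\frac{C_p^2-1}{p-2}\ge\frac\pi2+\frac4{\pi^2}(p-2)\ge1.57+0.8\b+0.8\b^2 .
$$
Comparing (\ref{m2}) with (\ref{m3}) completes the proof.
\end{proof}

\section{The extremal domain}

\noindent
In this section $f$ is a positive simple function on a probability space $(R,\mu)$. Thus $f^*=a_j$ on $(t_{j-1},t_j)$, where
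$$
a_1>\dots>a_n>0,\qquad 0=t_0<\dots<t_n=1 .
$$
Given $b=(b_2,\dots,b_n)\in[0,\infty)^{n-1}$, set
$$
\Gamma_1=\{|y|=a_1\},\qquad \Gamma_j=\{|y|=a_j,\ |x|\le b_j\}\quad(2\le j\le n),
$$
and let $D$ be the strip $|y|<a_1$ with the slits $\Gamma_2,\dots,\Gamma_n$ removed. Let $\omega$ be the harmonic measure of $D$ at the origin.

\begin{lem}\label{Exist}
One can choose $b$ so that $\omega(\Gamma_j)=t_j-t_{j-1}$ for all $j$.
\end{lem}
\begin{proof}
The numbers $\omega(\Gamma_j)$ are continuous in $b$, because a Brownian path stopped on $\Gamma_1$ almost surely stays at a positive distance from the ends of the slits. Also, $\omega(\Gamma_j)$ vanishes if $b_j=0$, and is non-increasing in $b_k$ for $k\ne j$. Finally, $\omega(\Gamma_1)\to0$ as $\max b_j\to\infty$. Hence the set of $b$ for which $\omega(\Gamma_j)\le t_j-t_{j-1}$, $2\le j\le n$, is nonempty and compact. Take a point of this set at which $\sum b_j$ is largest. If the $j$th inequality were strict, we could increase $b_j$. So all are equalities, and the one for $j=1$ follows.
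\end{proof}

We fix this $b$. Then $|y|$, as a function on $(\partial D,\omega)$, is equimeasurable with $f$. The domain $D^+=D\cap\{x>0\}$ is simply connected, and translations to the right map it into itself.

\begin{teo}\label{Extremal}
Let $g+if_0$ be admissible, with $|f_0|\le f$. Then, for every $\l\ge0$,
\begin{equation}\label{extremal}
\int_R(|g|-\l)_+^2\,d\mu\le\int_{\partial D}(|x|-\l)_+^2\,d\omega .
\end{equation}
\end{teo}
\begin{proof}
Put $\psi(w)=2(x-\l)_+$. Let $h$ be the harmonic function in $D^+$ which equals $\psi$ on $\partial D^+$ and for which $\f=h-\psi$ is bounded. Set $h=\psi$ and $\f=0$ on the rest of the half-plane $x\ge0$. Then $h$ is continuous, and $\f\to0$ exponentially as $x\to\infty$. Since $\psi$ is subharmonic, $\f\ge0$, and consequently $h$ is subharmonic for $x>0$. Moreover, $h$ is non-decreasing in $x$. Indeed, for $c>0$ the bounded function $h(w+c)-h(w)$ is harmonic in $D^+$ and nonnegative outside $D^+$.

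Define
$$
U(x,y)=(|x|-\l)_+^2-y^2-\int_{|x|}^\infty\f(r,y)\,dr+\int_0^\infty\f(r,0)\,dr .
$$
For $x>0$ we have $U_x=h$. If $\eta\ge0$ is a test function supported in $x>0$, then $\langle\Delta U,\eta(\cdot-c)\rangle$ has the derivative $\langle\Delta h,\eta(\cdot-c)\rangle\ge0$ with respect to $c\ge0$, and it tends to $0$ as $c\to\infty$. The derivative vanishes if $\eta$ is supported in $D^+$. Thus $\Delta U\le0$ for $x>0$, and $\Delta U=0$ in $D^+$. The line $x=0$ contributes nothing to $\Delta U$, since $U_x$ is continuous and vanishes there. So $U$ is superharmonic in $\C$ and harmonic in $D$.

The function $U$ is even in each variable and convex in $x$. Being superharmonic, it is then concave in $y$. Hence it is non-decreasing in $|x|$ and non-increasing in $|y|$, and $U\in\U$.

Let $\Phi(y)=-U(0,y)$, a non-decreasing function of $|y|$. Then
$$
U(x,y)=(|x|-\l)_+^2-\Phi(y)+\int_0^{|x|}\f(r,y)\,dr .
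$$
The last integral is nonnegative, and it vanishes on $\partial D$. Also $\int U\,d\omega=U(0)=0$, because $U$ has quadratic growth and $D$ lies in a strip. Therefore
$$
\int_R(|g|-\l)_+^2\,d\mu\le\int_R\Phi(f)\,d\mu=\int_{\partial D}\Phi(y)\,d\omega=\int_{\partial D}(|x|-\l)_+^2\,d\omega .\qedhere
$$
\end{proof}

\begin{rem}
Since $U$ has quadratic growth, the proof applies also to $g=\tilde f_0$ for any $f_0$ on $\T$ with $f_0^*=f^*$. In this class (\ref{extremal}) is sharp for all $\l$ simultaneously. Equality holds for $f_0=\Im F$, where $F$ is a universal covering map of the disc onto $D$ with $F(0)=0$, because the boundary values of $F$ have distribution $\omega$.
\end{rem}

We show next that the extremal distribution is also produced by an odd function on the line, decreasing on $(0,\infty)$, at no extra cost.

\begin{teo}\label{Reduction}
There is a bounded, positive, non-increasing function $u$ on $(0,\infty)$, with $u(t)=O(1/t)$, such that
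\begin{itemize}
\item[(a)] $Bu\ge0$, and $Bu$ is equimeasurable with $|x|$ on $(\partial D,\omega)$;
\item[(b)] $\int_0^tu(r)^2\,dr\le\int_0^tf^*(r)^2\,dr$ for all $t>0$.
\end{itemize}
\end{teo}
\begin{proof}
Let $G(w)=-\log|w|+O(1)$ be the Green function of $D$ with pole at $0$. It is even in $x$ and in $y$. Let $Z$ be the analytic function in $D^+$ with $\Im Z=\frac2\pi G$ and $\Re Z=0$ on the positive real axis.

We follow $\partial D^+$ through the first quadrant, from $\infty$ to $0$. At $\infty$ we have $Z=0$. On $\Gamma_j$ we have $\Im Z=0$ and $d\Re Z=4\,d\omega$, the two sides of a slit being counted separately. On the vertical segments $G_x=0$, so $\Re Z$ is constant. By Lemma~\ref{Exist}, $Z$ therefore runs through $(t_{j-1},t_j)$ along $\Gamma_j$. For $j<n$ it maps the segment $[ia_j,ia_{j+1}]$ onto a vertical segment $I_j$ with base $t_j$, beginning and ending at $t_j$. It maps $[ia_n,0)$ onto the vertical ray $I_n$ with base $t_n=1$. The lower half of $\partial D^+$ gives the mirror image in the imaginary axis. By the argument principle (applied to $e^{i\pi Z/2}$), $Z$ maps $D^+$ conformally onto
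$$
\Omega_0=\{z:\ |\Re z|<1,\ \Im z>0\}\setminus\bigcup_{j<n}(I_j\cup I_j'),
$$
where $I_j'$ is the mirror image of $I_j$.

Let $W_0=Z^{-1}$. Put $v=\Re W_0$ on $(-1,1)$, and $v=0$ on the rest of $\R$. The function $v$ is even and nonnegative, and its restriction to $(0,\infty)$ is equimeasurable with $|x|$ on $(\partial D,\omega)$. It vanishes at the points $t_j$, and is locally H\"older continuous on $\R\setminus\{0\}$, since both domains are polygonal. We have $\Re W_0=0$ on the vertical parts of $\partial\Omega_0$, and $\Im W_0=f^*$ on $(0,1)$. By reflection, $W_0(z)+\frac{2a_1}\pi\log(-iz)$ is analytic near $0$.

Now we erase the slits, one pair at a time. Let $\Omega_j$, $1\le j<n$, be obtained from $\Omega_{j-1}$ by erasing $I_j$ and $I_j'$, and let $\Omega_n$ be the upper half-plane. Let $V_j\ge0$ be the harmonic function in $\Omega_j$ which equals $v$ on the real part of the boundary and $0$ on its vertical parts, and for which $V_j-\frac{2a_1}\pi\log^+(1/|z|)$ is bounded. Let $W_j$ be the analytic function with real part $V_j$ which is real on the imaginary axis. As the data are H\"older continuous, $W_j$ is continuous up to the boundary except at $0$ (again with two sides for each slit). For $j<n$ it tends to $0$ at infinity. Set $u_j=\Im W_j$ on the positive real part of $\partial\Omega_j$, and $u_j=0$ on $(1,\infty)$ if $j<n$. Thus $u_0=f^*$ and $u_n=Hv$.

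We have
\begin{equation}\label{energy}
\int_0^\infty u_j^2\,dt=\int_0^\infty v^2\,dt,\qquad 0\le j\le n .
\end{equation}
For $j=n$ this is because $H$ is an isometry of $L^2$. For $j<n$, take the real part of the identity $\int_{\partial\Omega_j}W_j^2\,dz=0$. The vertical parts drop out, since there $W_j^2$ is real and $dz$ is imaginary.

We claim that $u_j-u_{j-1}$ is non-increasing on $(0,t_j)$ and on $(t_j,\infty)$, and that
\begin{equation}\label{signs}
u_j\le u_{j-1}\ \text{ on }(0,t_j),\qquad u_j\ge u_{j-1}\ \text{ on }(t_j,\infty).
\end{equation}
Indeed, $V_j-V_{j-1}$ is bounded and harmonic in $\Omega_{j-1}$. Its boundary values are nonnegative on $I_j\cup I_j'$ and zero elsewhere, so it is nonnegative. By the Cauchy--Riemann equations, its conjugate $\Im(W_j-W_{j-1})$ is non-increasing along every positively oriented boundary arc on which $V_j-V_{j-1}=0$. This conjugate vanishes at $0$, which proves the claim on $(0,t_j)$. If $j<n$, the boundary arc from the right side of $t_j$ to infinity passes through $(t_j,1)$ in increasing order, and the conjugate tends to $0$ at its end. This proves the claim on $(t_j,\infty)$. If $j=n$, we use instead the formula
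\begin{equation}\label{tail}
u_n(t)=\frac2\pi\int_0^1\frac{t\,v(r)}{t^2-r^2}\,dr,\qquad t>1 .
\end{equation}

Since $\Omega_j$ has no slit at $t_j$, the function $u_j$ is continuous at $t_j$. It follows by induction that every $u_j$ is nonnegative, non-increasing, and bounded by $a_1$. Now (\ref{energy}) and (\ref{signs}) give $\int_0^tu_j^2\le\int_0^tu_{j-1}^2$ for all $t$. So $u=u_n$ satisfies (b). It is positive and $O(1/t)$ by (\ref{tail}). Finally, $Bu=-HHv=v$ on $(0,\infty)$, which is (a).
\end{proof}

\section{The space $L^{p,2}$}

\begin{teo}\label{Two}
Let $2\le p<\infty$. If $g+if$ is admissible, then
$$
\|g\|_{p,2}\le C_p\|f\|_{p,2}.
$$
\end{teo}
\begin{proof}
We may assume that $p>2$, and we use the notation of Section 2. Given $\e>0$, take a simple function $f_\e$ with $|f|<f_\e\le|f|+\e$. Let $u$ be the function that Theorem~\ref{Reduction} associates with $f_\e$, and let $v=Bu$. Denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and the norm of $L^2((0,\infty),t^{-\b}dt)$. Since $t^{-\b}$ decreases, Theorem~\ref{Reduction}(b) and Hardy's lemma \cite[p.\ 56]{BS} give $\|u\|\le\|f_\e\|_{p,2}$. So it suffices to prove that
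\begin{equation}\label{goal}
\|g\|_{p,2}\le C_p\|u\| .
\end{equation}

Set
$$
q(t)=\frac2\pi\int_{\rho t}^\infty u(r)\,\frac{dr}r .
$$
This is a decreasing homeomorphism of $(0,\infty)$. Define $\Psi$ by (\ref{psi}). As $\Psi''$ increases from $0$, we have $\Psi(x)=\frac12\int_0^\infty(x-\l)_+^2\,d\Psi''(\l)$. By Lemma~\ref{Orlicz} and Theorems~\ref{Extremal} and \ref{Reduction}(a),
\begin{equation}\label{t1}
\|g\|_{p,2}^2\le\b\|q\|^2+\int_0^\infty\Psi(v)\,dt .
\end{equation}

By Lemma~\ref{Odd}, both $v(t)$ and $q(t)$ lie in the interval $[0,q(t/\rho)]$, on which $\Psi''\le2(p-1)\rho^\b t^{-\b}$. Also $\Psi'(q(t))=2t^{-\b}q_1(t)$, where
$$
q_1(t)=-(p-1)t^\b\int_t^\infty r^{-\b}q'(r)\,dr .
$$
Taylor's formula at the point $q(t)$ gives
\begin{equation}\label{t2}
\int_0^\infty\Psi(v)\,dt\le\int_0^\infty\Psi(q)\,dt+2\langle q_1,v-q\rangle+(p-1)\rho^\b\|v-q\|^2 .
\end{equation}

We pass to Mellin transforms on the line $\zeta=\a+i\tau$. Plancherel's theorem reads $\|u\|^2=\frac1{2\pi}\int|\widehat u|^2d\tau$. By Lemma~\ref{Odd} and (\ref{MN}),
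$$
\widehat u=\tan\frac{\pi\zeta}2\,\widehat v,\qquad
\widehat q=M\widehat v,\qquad
\widehat{q_1}=N\widehat q,\qquad
\widehat{(-tq')}=\zeta\,\widehat q .
$$
The function $t\Psi(q(t))\le(p-1)t^{1-\b}q(t)^2$ tends to $0$ at $0$ and at $\infty$. Integrating by parts and using $2\Re(\overline N\zeta)=(1-\b)|N|^2$, we get
\begin{equation}\label{t3}
\int_0^\infty\Psi(q)\,dt=2\langle q_1,-tq'\rangle=(1-\b)\|q_1\|^2 .
\end{equation}
Now (\ref{t1})--(\ref{t3}) and Lemma~\ref{Mult} yield
$$
\|g\|_{p,2}^2\le\frac1{2\pi}\int_\R Q\,|\widehat v|^2\,d\tau\le\frac{C_p^2}{2\pi}\int_\R|\widehat u|^2\,d\tau=C_p^2\|u\|^2,
$$
which is (\ref{goal}).
\end{proof}

\section{The Hilbert and Riesz transforms}

\noindent
The map $\Theta$ carries Theorem~\ref{Two} to the other values of the second index.

\begin{teo}\label{All}
Let $2\le s\le p<\infty$. If $g+if$ is admissible, then
$$
\|g\|_{p,s}\le C_p\|f\|_{p,s}.
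$$
\end{teo}
\begin{proof}
Let $s>2$, and put $m=s/2$, $r=p/m\ge2$ and $\phi_0=\pi/(2p)$. By Lemma~\ref{Power}, $g_1+if_1=\Theta(g+if)$ is admissible. Theorem~\ref{Two}, with exponent $r$, states that
$$
\|g_1^2\|_{p/s,1}\le C_r^2\,\|f_1^2\|_{p/s,1}.
$$
By Lemma~\ref{Tangent}, $A_1|g|^s\le g_1^2+B_1|f|^s$ and $f_1^2\le A_2|g|^s+B_2|f|^s$. The triangle inequality in $L^{p/s,1}$ then gives
$$
(A_1-C_r^2A_2)\|g\|_{p,s}^s\le(B_1+C_r^2B_2)\|f\|_{p,s}^s .
$$
On the ray $\arg w=\phi_0$ we have $x=C_py$ and $\Re\Theta=C_r\Im\Theta$, and both inequalities of Lemma~\ref{Tangent} are equalities. Therefore
$$
A_1-C_r^2A_2=C_p^{-s}(B_1+C_r^2B_2)>0,
$$
and the theorem follows.
\end{proof}

Recall that the Riesz transform $R_j$ on $\R^d$ has the Fourier multiplier $-i\xi_j/|\xi|$.

\begin{teo}\label{Main}
Let $1<p<\infty$ and $\min(2,p)\le s\le\max(2,p)$. Let $T$ be the Hilbert transform on $\R$, the conjugate function operator on $\T$, or a Riesz transform on $\R^d$. Then, for every $f\in L^{p,s}$,
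$$
\|Tf\|_{(p,s)}\le\cot\frac{\pi}{2p^*}\,\|f\|_{(p,s)},
$$
and the constant is optimal.
\end{teo}
\begin{proof}
By (\ref{bks}), the norms $\|\cdot\|_{(p,s)}$ and $\|\cdot\|_{(p',s')}$ are dual to each other. The adjoint of $T$ is $-T$. So we may assume that $2\le s\le p$, in which case the norm is $\|\cdot\|_{p,s}$.

On $\T$, the inequality follows from Lemma~\ref{Conj} and Theorem~\ref{All}, by density. Let now $f\in C_c^\infty(\R^d)$, $d\ge1$, be supported in the cube $(-L/2,L/2)^d$. On this cube, put
$$
g_L(x_1,x')=\frac1L\,\text{p.v.}\int f(r,x')\cot\frac{\pi(x_1-r)}L\,dr .
$$
By Lemma~\ref{Conj} and Fubini's theorem, $g_L+if$ is admissible for the normalized measure on the cube. Normalization multiplies both Lorentz norms by the same factor, so $\|g_L\|_{p,s}\le C_p\|f\|_{p,s}$. As $L\to\infty$, $g_L$ converges pointwise to the Hilbert transform of $f$ in the first variable. By Fatou's lemma and rotation,
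$$
\|H_\theta f\|_{p,s}\le C_p\|f\|_{p,s},\qquad\theta\in S^{d-1},
$$
where $H_\theta$ has the multiplier $-i\operatorname{sign}(\theta\cdot\xi)$. This proves the inequality for $H$. For $R_j$ we use the method of rotations, as in \cite{IM}. Comparing multipliers, we have
$$
R_jf=\Big(\int_{S^{d-1}}|\theta_j|\,d\theta\Big)^{-1}\int_{S^{d-1}}\theta_j\,H_\theta f\,d\theta,
$$
and Minkowski's inequality applies.

To prove optimality, let $u(t)=t^{-\gamma}\chi_{(0,1)}(t)$ and let $\gamma\uparrow1/p$. Then $\|u\|_{p,s}\to\infty$, while
$$
Bu(t)=\cot\frac{\pi\gamma}2\;t^{-\gamma}-\frac2\pi\int_1^\infty\frac{r^{1-\gamma}}{r^2-t^2}\,dr,\qquad0<t<1,
$$
and the last integral remains bounded on $(0,1/2)$. Hence the norm of $H$ is at least $C_p$. The limiting argument above, with $d=1$, shows that the norm on $\T$ is not less than that of $H$.

Finally, by a linear change of variables, the operator with multiplier $-i\xi_1(\xi_1^2+\e^2|\xi'|^2)^{-1/2}$ has the same norm as $R_1$. As $\e\to0$ it converges strongly in $L^2$ to the Hilbert transform in the first variable. Applying it to $f(x_1)\chi_{[0,1]^{d-1}}(x')$ and using Fatou's lemma, we see that the norm of $R_1$, and so of each $R_j$, is not less than that of $H$.
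\end{proof}

\begin{rem}\label{range}
Some restriction on $s$ is necessary. Let $1\le s<2$. Minkowski's inequality in $L^{2/s}$, applied to $|g|^s=\int_0^\infty\chi_{\{|g|>\l\}}\,d\l^s$, gives $\|g\|_{2,s}\ge(2/s)^{1/s}\|g\|_2$. Equality holds exactly when $|g|$ is a multiple of a characteristic function. For $f=\chi_{(0,1)}$ we thus have $\|Hf\|_{2,s}>\|f\|_{2,s}$. By continuity, (\ref{i1}) fails for this $s$ and all $p>2$ close to $2$. Dually, for each $s>2$, (\ref{i2}) fails for all $p<2$ close to $2$.

We have not determined the norm outside the range of Theorem~\ref{Main}. Nor have we found the best constants for complex-valued functions, or for the quasi-norm $\|\cdot\|_{p,s}$ when $p<s$.
\end{rem}

\section{Martingale transforms}

\noindent
Let $(f_k)_{k=0}^n$ and $(g_k)_{k=0}^n$ be real martingales with respect to the same filtration of a nonatomic probability space. We assume that they satisfy Burkholder's condition of differential subordination:
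$$
|g_0|\le|f_0|,\qquad|g_k-g_{k-1}|\le|f_k-f_{k-1}| .
$$
We write $f=f_n$ and $g=g_n$. In this setting the results of Section 3 are replaced by one explicit inequality. The special function in its proof is a known variant of Burkholder's weak type function (see \cite[Chapter 3]{O}).

\begin{teo}\label{Osc}
If $f\in L^2$, then for all $t>0$
\begin{equation}\label{osc}
\int_0^t\big(g^{**}(r)-g^*(r)\big)^2\,dr\le\int_0^tf^*(r)^2\,dr .
\end{equation}
\end{teo}
\begin{proof}
Let $a=f^*(t)$, $b=g^*(t)$, $\l=a+b$, and
$$
V(x,y)=(|x|+|y|-\l)_+\,(|y|-|x|-\l).
$$
The function $P=(|y|-\l)^2-x^2$ is concave along every line with slope in $[-1,1]$. We have $V=P$ where $|x|+|y|>\l$, and $V=\min(P,0)$ where $|y|<\l$. These open sets cover the plane except for $(0,\pm\l)$. By continuity, $V$ is concave along all such lines. Hence any mollification $V^\e$ of $V$ satisfies
$$
V^\e(x+\xi,y+\eta)\le V^\e(x,y)+V^\e_x(x,y)\,\xi+V^\e_y(x,y)\,\eta,\qquad|\eta|\le|\xi|.
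$$
Applying this to the martingale differences, and letting $\e\to0$, we get $\mathbb E V(f,g)\le\mathbb E V(f_0,g_0)\le0$.

Next, for $x,y\ge0$,
$$
V(x,y)\ge\big((y-\l)^2-a^2\big)\chi_{\{y>b\}}-(x^2-a^2)_+ .
$$
This is an equality if $x>a$, $y>b$, or if $x\le a$, $y\le b$. For $x\le a$, $y>b$ it holds because $V$ is non-increasing in $x$. For $x>a$, $y\le b$ it holds because $V\ge\min(P,0)$ and $\l-y\ge a$. Taking expectations, we obtain $\int_0^t(g^*-\l)^2\le\int_0^t(f^*)^2$. Finally,
$$
\int_0^t(g^*-\l)^2\,dr\ge\int_0^t(g^*)^2\,dr-t\,g^{**}(t)^2=\int_0^t(g^{**}-g^*)^2\,dr,
$$
where the equality is checked by differentiation.
\end{proof}

\begin{teo}\label{Burk}
Let $2\le s\le p<\infty$. Then
$$
\|g\|_{p,s}\le(p-1)\|f\|_{p,s}.
$$
The constant is optimal, even when $(g_k)$ is a transform of $(f_k)$ by a sequence of signs.
\end{teo}
\begin{proof}
Let $f\in L^{p,s}$. Then each $f_k$, and hence $g$, belongs to $L^{p,s}$. Put $S=g^{**}$, $h=g^{**}-g^*=-tS'$ and $d\nu=t^{s/p-1}dt$. Since $S^{s-2}t^{s/p-1}$ is non-increasing, (\ref{osc}) and Hardy's lemma give the first of the relations
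\begin{equation}\label{b1}
\int_0^\infty\big(h^2-(f^*)^2\big)S^{s-2}\,d\nu\le0,\qquad\int_0^\infty(h-S/p)S^{s-1}\,d\nu=0 .
\end{equation}
The second is an integration by parts.

By concavity of the logarithm, $p^{p-2}\le(p-1)^{p-1}$. So $(s-1)(p')^s\le(p-1)(p')^p\le p^2$, and the function $(p')^s(1-\xi)^s-\frac s2p^2\xi^2$ is concave on $[0,1]$. It lies below its tangent at $\xi=1/p$, which has the form $1-\frac s2+c\,(\xi-1/p)$. Also $(p\eta)^s\ge1-\frac s2+\frac s2p^2\eta^2$ for $\eta\ge0$. Taking $\xi=h/S$ and $\eta=f^*/S$, we get
$$
(p'g^*)^s-(pf^*)^s\le\frac{sp^2}2\big(h^2-(f^*)^2\big)S^{s-2}+c\,(h-S/p)S^{s-1}.
$$
Integration and (\ref{b1}) give the required inequality.

For optimality we use a zigzag martingale of Burkholder's type \cite{Bu}. Fix $1<r<p$ and a small $\d>0$. The pair $(f_k,g_k)$ starts at $(1,1)$ and moves to $(2,0)$, where it stops, or to $(0,2)$. From a point $(0,y)$ it moves to $(y/r,\,y-y/r)$, where it stops, or to $(-\d y,\,y+\d y)$. From the latter point it moves to $(-y'/r,\,y'-y'/r)$, where it stops, or to $(0,y')$; here $y'=(1+2\d)y$. The probabilities are determined by the martingale property, and $(g_k)$ is a transform of $(f_k)$ by signs.

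The probability of passing from $(0,y)$ to $(0,y')$ is $1-2r\d+O(\d^2)$, which exceeds $(1+2\d)^{-p}$. Hence $\|g\|_{p,s}\to\infty$ with the number of cycles. At the end of each cycle $(r-1)|f|\le|g|+2(r-1)$. So the best constant is at least $r-1$, and we let $r\to p$.
\end{proof}

Transforms by signs are self-adjoint. By (\ref{bks}), the supremum of their norms on $(L^{p,s},\|\cdot\|_{(p,s)})$ is therefore $p^*-1$ throughout the range of Theorem~\ref{Main}.

\end{document}
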